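\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H^n}
\newcommand{\Mv}{M_{\mathrm v}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of dimension free bounds]{A short proof of the dimension free vector-valued maximal inequality on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dimension-free estimates, Fefferman--Stein inequality, Heisenberg group, UMD lattice}
\subjclass[2020]{Primary: 42B25, 43A80. Secondary: 46B42}

\begin{document}

\begin{abstract}
We give a short proof of the dimension-free Fefferman--Stein inequality for Kor\'anyi balls in the Heisenberg group, due to Ganguly and Ghosh, and of its extension to UMD lattices. We expand the horizontal spherical means in a Fourier series in the radius. Each coefficient is dominated by maximal functions along lines, and the coefficients decay in $L^2$ by Plancherel's theorem on an abelian subgroup. The only maximal inequality we quote is the one on the real line.
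\end{abstract}

\maketitle

\section{Introduction}

Covering arguments bound the centered Hardy--Littlewood maximal operator $M_{\R^n}$ on $L^p(\R^n)$ by a constant that grows exponentially with $n$. Stein \cite{St82} discovered that for $p>1$ the constant need not grow at all. The details appeared in his paper with Str\"omberg \cite{SS}, and the theory that followed is surveyed in \cite{DGM}. The same question can be asked about the vector-valued inequality of Fefferman and Stein \cite{FS}. It was answered by Deleaval and Kriegler, whose result we recall for context only.

\begin{theorem}[\cite{DK}]
For $1<p,q<\infty$, the norm of $(f_j)\mapsto(M_{\R^n}f_j)$ on $L^p(\R^n;\ell^q)$ is bounded independently of $n$.
\end{theorem}

This article concerns the Heisenberg group $\Ha=\C^n\times\R$, with Lebesgue measure as Haar measure and with the product
\[
(z,t)\cdot(z',t')=\bigl(z+z',\,t+t'+\tfrac12\im(z\cdot\overline{z'})\bigr).
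\]
The Kor\'anyi balls are $B(0,r)=\{(z,t):\|z\|^4+t^2<r^4\}$ and their left translates, and the associated maximal function is
\[
\mathcal Mf(x)=\sup_{r>0}\frac1{|B(0,r)|}\int_{B(0,r)}|f(x\cdot y)|\,dy .
\]
Dimension-free scalar bounds on $\Ha$ go back to Zienkiewicz \cite{Z}. Vector-valued bounds that depend on $n$ follow from the work of Grafakos, Liu and Yang \cite{GLY}. Ganguly and Ghosh removed this dependence, and our purpose is to give a simpler proof of their two main theorems.

\begin{theorem}[{\cite[Theorem 1.2]{GG}}]\label{main}
Let $1<p,q<\infty$. There is a constant $C(p,q)$ such that, for all $n\ge1$ and all $(f_j)\in L^p(\Ha;\ell^q)$,
\[
\biggl\|\Bigl(\sum_{j=1}^\infty|\mathcal Mf_j|^q\Bigr)^{1/q}\biggr\|_{L^p(\Ha)}
\le C(p,q)\biggl\|\Bigl(\sum_{j=1}^\infty|f_j|^q\Bigr)^{1/q}\biggr\|_{L^p(\Ha)} .
\]
\end{theorem}

For the second theorem, let $Z$ be a Banach function space on a $\sigma$-finite measure space $(\Omega,d\omega)$. It is a \emph{UMD lattice} if the Hilbert transform is bounded on $L^p(\R;Z)$ for $1<p<\infty$. We regard elements of $L^p(\Ha;Z)$ as functions $f(x,\omega)$, and operators act in $x$ with $\omega$ fixed.

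\begin{theorem}[{\cite[Theorem 1.3]{GG}}]\label{mainUMD}
Let $1<p<\infty$ and let $Z$ be a UMD lattice. There is a constant $C(p,Z)$ such that, for all $n\ge1$ and all $f\in L^p(\Ha;Z)$,
\[
\|\mathcal Mf\|_{L^p(\Ha;Z)}\le C(p,Z)\|f\|_{L^p(\Ha;Z)} .
\]
\end{theorem}

As in \cite{GG}, we pass through the horizontal spherical means
\[
A_rf(x)=\int_{S^{2n-1}}f\bigl(x\cdot(ru,0)\bigr)\,d\mu(u),\qquad M_Sf(x)=\esssup_{r>0}|A_rf(x)|,
\]
where $\mu$ is the normalised surface measure on the unit sphere of $\C^n$. For continuous $f$ the essential supremum is a supremum, and $M_S$ is the maximal operator of Nevo and Thangavelu \cite{NeT}. Its sharp scalar $L^p$ range was found in \cite{MS,NaT}. We need only the following estimate in high dimensions.

\begin{theorem}\label{sph}
Let $1<p<\infty$, and let $Z$ be $\ell^q$ with $1<q<\infty$, or any UMD lattice. There are $n_0$ and $C$, depending only on $p$ and $Z$, such that
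\[
\|M_Sf\|_{L^p(\Ha;Z)}\le C\|f\|_{L^p(\Ha;Z)}\qquad(n\ge n_0).
\]
\end{theorem}

In \cite{GG}, the bound for $M_S$ comes from the two-parameter oscillatory integral decomposition of M\"uller and Seeger \cite{MS}. That proof uses their $L^2$ estimates, pointwise bounds for the kernels, and the Fefferman--Stein inequality on $\Ha$. The lattice case also uses Gaussian heat kernel bounds and a maximal theorem of Xu \cite{Xu}. Even in $\R^n$, the proof in \cite{DK} requires a Littlewood--Paley decomposition, Bessel function bounds and kernel estimates. The recent extension to derivatives of spherical means \cite{KK} follows that scheme.

We use none of these tools, and we quote no spherical maximal theorem. Instead we expand $r\mapsto A_rf(x)$ in a Fourier series on each dyadic interval. This gives $M_Sf\le\sum_{k\in\mathbb Z}T_k^*f$, where $T_k^*f$ is the supremum over all scales of the modulus of the $k$th coefficient. A Fourier coefficient is an average in $r$, so $T_k^*$ is controlled by maximal functions along lines, uniformly in $k$ and $n$. Integration by parts in $r$ shows that $T_k^*$ has norm $O(|k|^{-N})$ on $L^2$ once $n\ge2N+3$. Interpolation then makes the series converge. For Theorem~\ref{main}, the inputs are the Fefferman--Stein inequality on $\R$, Plancherel's theorem and the Riesz--Thorin theorem.

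Several of the ideas are borrowed. The reduction from balls to horizontal spheres and the averaging over $U(n)$ are used in \cite{GG}, following the scalar arguments of \cite{SS,Z}. We descend to an abelian subgroup, whereas \cite{GG} descends to a smaller Heisenberg group. To our recollection abelian subgroups already serve this purpose in \cite{Z}, and we claim no priority for that step. Square functions of radial derivatives go back to Stein \cite{St76}; see \cite{K} for recent work on these derivatives. Interpolating a crude bound with a decaying $L^2$ bound is the method of \cite{RdF1,DK}. Our Fourier series is a localised relative of the Mellin transform method of Cowling and Mauceri \cite{CM}. Its advantage here is that the crude bound becomes a one-line pointwise inequality.

Below, a constant depends only on the parameters displayed with it, and its value may change between occurrences.

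\section{Preliminaries}

Functions are complex-valued and jointly measurable in $(x,\omega)$, with the Borel $\sigma$-algebra on $\Ha$. Until Section~\ref{secUMD} the reader may take $Z=\ell^q$ and $\Omega=\mathbb N$.

\subsection{Abelian subgroups of the Heisenberg group}
A real-linear subspace $V\subset\C^n$ is \emph{isotropic} if $\im(v\cdot\overline{v'})=0$ for all $v,v'\in V$. Every real line is isotropic, and so is $\sigma\R^m$ for $\sigma\in U(n)$ and $\R^m\subset\R^n\subset\C^n$. Write $V^\perp$ for the real orthogonal complement. The next lemma says that right translations by $V\times\{0\}$ act on each coset as Euclidean translations.

\begin{lemma}\label{coset}
Let $V$ be isotropic. For $a\in V^\perp\times\R$ and $v\in V$, put $f_a(v)=f(a\cdot(v,0))$. Then $f(a\cdot(v,0)\cdot(v',0))=f_a(v+v')$ for $v,v'\in V$, and
\[
\int_{\Ha}f(x)\,dx=\int_{V^\perp\times\R}\int_Vf_a(v)\,dv\,da\qquad(f\ge0).
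\]
\end{lemma}

\begin{proof}
Isotropy gives $(v,0)\cdot(v',0)=(v+v',0)$. For $a=(z,t)$ we have $a\cdot(v,0)=(z+v,\,t+\frac12\im(z\cdot\bar v))$. The shift in the last coordinate disappears on integrating in $t$.
\end{proof}

\subsection{Two classical tools}
We use the following properties of the pair $(p,Z)$.
\begin{itemize}
\item[(A)] $M_\R$ is bounded on $L^p(\R;Z)$.
\item[(B)] There are $\theta\in(0,1)$, $p_0\in(1,\infty)$ and a Banach function space $X$ on $\Omega$ such that $(p_0,X)$ satisfies (A) and
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta2,\qquad Z=[X,L^2(\Omega)]_\theta .
\]
\end{itemize}
For $Z=\ell^q$, property (A) is the Fefferman--Stein inequality \cite{FS} in dimension one. For (B), take $\theta=\min\{\frac1p,1-\frac1p,\frac1q,1-\frac1q\}$ and $X=\ell^{q_0}$, where $\frac1q=\frac{1-\theta}{q_0}+\frac\theta2$. Then $p_0,q_0\in(1,\infty)$.

By (B) and the Riesz--Thorin theorem for Bochner spaces \cite[Theorems 4.1.2 and 5.1.2]{BL}, a linear operator $\Lambda$ with norm at most $a_0$ on $L^{p_0}(\Ha;X)$ and at most $a_1$ on $L^2(\Ha\times\Omega)$ satisfies
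\begin{equation}\label{RT}
\|\Lambda f\|_{L^p(\Ha;Z)}\le C(p,Z)\,a_0^{1-\theta}a_1^{\theta}\,\|f\|_{L^p(\Ha;Z)} .
\end{equation}
The constant only accounts for the equivalence of the norms of $Z$ and $[X,L^2(\Omega)]_\theta$.

We apply (A) along vertical and horizontal lines. For $u\in S^{2n-1}$, set
\begin{align*}
\Mv f(x)&=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x\cdot(0,s))|\,ds,\\
M_uf(x)&=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x\cdot(su,0))|\,ds,
\qquad Lf=\int_{S^{2n-1}}M_uf\,d\mu(u).
\end{align*}
Rational $R$ suffice in these suprema, so all three functions are measurable.

\begin{lemma}\label{lines}
If $(p,Z)$ satisfies \textup{(A)}, the norms of $\Mv$ and $L$ on $L^p(\Ha;Z)$ are at most the norm of $M_\R$ on $L^p(\R;Z)$. Moreover,
\begin{equation}\label{avg}
\frac1R\int_0^RA_r|f|(x)\,dr\le Lf(x)\qquad(R>0).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\Mv$ is $M_\R$ acting in the variable $t$. By Lemma~\ref{coset} with $V=\R u$, the operator $M_u$ is $M_\R$ acting on each $f_a$. Fubini's theorem gives the bound for $\Mv$ and $M_u$, and Minkowski's integral inequality gives it for $L$. Since $\mu$ is even, the left side of \eqref{avg} is the $\mu$-average of $\frac1{2R}\int_{-R}^R|f(x\cdot(su,0))|\,ds$.
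\end{proof}

\subsection{Fourier decomposition of spherical means}
Fix a smooth function $0\le\chi\le1$ that is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. For $k,l\in\mathbb Z$, define
\[
T_{k,l}f(x)=\frac1{2\pi}\int_0^{2\pi}\chi(s)\,A_{2^ls}f(x)\,e^{-iks}\,ds,\qquad T_k^*f=\sup_{l\in\mathbb Z}|T_{k,l}f| .
\]

\begin{lemma}\label{decomp}
At every point where $Lf$ is finite,
\[
T_k^*f\le Lf\qquad\text{and}\qquad M_Sf\le\sum_{k\in\mathbb Z}T_k^*f .
\]
\end{lemma}

\begin{proof}
By \eqref{avg} with $R=2\pi\cdot2^l$, the function $s\mapsto\chi(s)A_{2^ls}f(x)$ is integrable on $[0,2\pi]$, and its Fourier coefficients $T_{k,l}f(x)$ are bounded by $Lf(x)$. An integrable function is bounded almost everywhere by the sum of the moduli of its Fourier coefficients. Hence $|A_rf(x)|\le\sum_k|T_{k,l}f(x)|$ for almost every $r\in[2^l,2^{l+1}]$. These intervals cover $(0,\infty)$.
\end{proof}

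\section{Proof of main results}

\subsection{Vector-valued spherical maximal function}
We need one scalar $L^2$ estimate. For $f\in C_c^\infty(\Ha)$, let
\[
G_jf(x)=\Bigl(\int_0^\infty|r^j\partial_r^jA_rf(x)|^2\,\frac{dr}r\Bigr)^{1/2}.
\]

\begin{lemma}\label{square}
If $1\le j\le N$ and $n\ge2N+3$, then $\|G_jf\|_2\le C(N)\|f\|_2$.
\end{lemma}

\begin{proof}
Put $m=2N+3$, and let $\nu$ be the normalised surface measure on the unit sphere of $\R^m\subset\C^n$. For each unit vector $v$, the image of the normalised Haar measure of $U(n)$ under $\sigma\mapsto\sigma v$ is $\mu$. Therefore
\[
A_rf=\int_{U(n)}A_r^\sigma f\,d\sigma,\qquad
A_r^\sigma f(x)=\int_{S^{m-1}}f\bigl(x\cdot(r\sigma v,0)\bigr)\,d\nu(v).
\]
By Jensen's inequality it suffices to prove the estimate with $A_r^\sigma$ in place of $A_r$, uniformly in $\sigma$. By Lemma~\ref{coset} with $V=\sigma\R^m$, it then suffices to prove it for the Euclidean means $g\mapsto\int g(\cdot+rv)\,d\nu(v)$ of functions $g\in C_c^\infty(\R^m)$.

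These means have Fourier multiplier $b(r\|\xi\|)$, where, since $(m-3)/2=N$,
\[
b(\rho)=\int_{S^{m-1}}e^{i\rho v_1}\,d\nu(v)=c_N\int_{-1}^1e^{i\rho s}(1-s^2)^N\,ds .
\]
By Plancherel's theorem and the substitution $\rho=r\|\xi\|$, the squared $L^2$ norm of the square function of $g$ equals
\[
\|g\|_2^2\int_0^\infty|\rho^jb^{(j)}(\rho)|^2\,\frac{d\rho}\rho .
\]
The polynomial $s^j(1-s^2)^N$ vanishes to order $N$ at $\pm1$, so $N+1$ integrations by parts give $|b^{(j)}(\rho)|\le C(N)(1+\rho)^{-N-1}$. The last integral is thus finite for $1\le j\le N$, and it does not involve $n$.
\end{proof}

\begin{prop}\label{decay}
If $N\ge1$ and $n\ge2N+3$, then
\[
\|T_k^*f\|_2\le C(N)(1+|k|)^{-N}\|f\|_2\qquad(k\in\mathbb Z,\ f\in L^2(\Ha)).
\]
\end{prop}

\begin{proof}
The sublinear operator $T_k^*$ is dominated by $L$, whose norm on $L^2(\Ha)$ is bounded by an absolute constant by Lemma~\ref{lines}. This settles $k=0$ and lets us assume, by density, that $f\in C_c^\infty(\Ha)$. For $k\ne0$, integrate by parts $N$ times and apply Leibniz's rule:
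\[
|T_{k,l}f(x)|\le\frac{C(N)}{|k|^N}\sum_{j=0}^N\int_{1/2}^3\bigl|r^j\partial_r^jA_rf(x)\bigr|_{r=2^ls}\,ds .
\]
The integral with $j=0$ is at most $3Lf(x)$ by \eqref{avg}. Those with $j\ge1$ are at most $3G_jf(x)$ by the Cauchy--Schwarz inequality. These bounds do not depend on $l$, so
\[
T_k^*f\le C(N)|k|^{-N}\bigl(Lf+G_1f+\dots+G_Nf\bigr).
\]
Now apply Lemmas~\ref{lines} and~\ref{square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sph}, given \textup{(A)} and \textup{(B)}]
Take $\theta,p_0,X$ from (B), fix an integer $N>1/\theta$, and let $n\ge n_0:=2N+3$. Given $k\in\mathbb Z$ and a measurable function $l:\Ha\times\Omega\to\mathbb Z$, consider the linear operator
\[
\Lambda f(x,\omega)=T_{k,l(x,\omega)}f(x,\omega).
\]
We have $|\Lambda f|\le T_k^*f\le Lf$. By Lemma~\ref{lines}, $\Lambda$ has norm at most $C(p_0,X)$ on $L^{p_0}(\Ha;X)$. By Proposition~\ref{decay} and Fubini's theorem, it has norm at most $C(N)(1+|k|)^{-N}$ on $L^2(\Ha\times\Omega)$. So \eqref{RT} bounds its norm on $L^p(\Ha;Z)$ by $C(p,Z)(1+|k|)^{-N\theta}$, uniformly in the function $l$.

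Given $f\in L^p(\Ha;Z)$, the function $Lf$ is finite almost everywhere. Let $l(x,\omega)$ be the first integer, in a fixed enumeration of $\mathbb Z$, for which $|T_{k,l}f(x,\omega)|\ge\frac12T_k^*f(x,\omega)$. Then $T_k^*f\le2|\Lambda f|$ almost everywhere, and Lemma~\ref{decomp} gives
\[
\|M_Sf\|_{L^p(\Ha;Z)}\le\sum_{k\in\mathbb Z}\|T_k^*f\|_{L^p(\Ha;Z)}
\le C(p,Z)\sum_{k\in\mathbb Z}(1+|k|)^{-N\theta}\,\|f\|_{L^p(\Ha;Z)} .
\]
The series converges because $N\theta>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secmain}
The first inequality below is a variant of the pointwise bound in \cite{GG}, with the two operators composed in the other order. The second takes care of low dimensions.

\begin{lemma}\label{ball}
We have $\mathcal Mf\le M_S(\Mv f)$ and $\mathcal Mf\le C(n)\,L(\Mv f)$.
\end{lemma}

\begin{proof}
With $h(s)=\sqrt{1-s^4}$, we can write
\begin{equation}\label{shape}
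B(0,r)=\{(rz,r^2t):\|z\|<1,\ |t|<h(\|z\|)\}.
\end{equation}
Put $g=\Mv f$. Since $(rz,r^2t)=(rz,0)\cdot(0,r^2t)$, we may integrate first in $t$ and then in polar coordinates to get
\begin{align*}
\frac1{|B(0,r)|}\int_{B(0,r)}|f(x\cdot y)|\,dy
&\le\frac1{|B(0,1)|}\int_{\|z\|<1}2h(\|z\|)\,g\bigl(x\cdot(rz,0)\bigr)\,dz\\
&=\int_0^1w_n(s)\,A_{rs}g(x)\,ds .
\end{align*}
Here $w_n(s)$ is a constant multiple of $s^{2n-1}h(s)$. Equality holds for $f=1$, so $\int_0^1w_n=1$. Hence the last integral is at most $M_Sg(x)$. By \eqref{avg}, it is also at most $\|w_n\|_\infty Lg(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z=\ell^q$, which satisfies (A) and (B), and take $n_0$ from Theorem~\ref{sph}. By Lemma~\ref{lines}, $\Mv$ and $L$ are bounded on $L^p(\Ha;Z)$ uniformly in $n$. For $n\ge n_0$, combine the first inequality of Lemma~\ref{ball} with Theorem~\ref{sph}. For $n<n_0$, use the second inequality. Its constant is at most $\max_{n<n_0}\|w_n\|_\infty$, which depends only on $p$ and $Z$.
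\end{proof}

\subsection{UMD lattice-valued maximal function}\label{secUMD}
A UMD lattice is reflexive, so it is order continuous and has the Fatou property. Consequently $L^p(\Ha;Z)$ is the space of jointly measurable functions of finite mixed norm, and Minkowski's integral inequality holds in it. We quote two classical results about a UMD lattice $Z$ on $\Omega$.
\begin{itemize}
\item[(i)] $M_\R$ is bounded on $L^p(\R;Z)$ for all $1<p<\infty$. This is due to Bourgain \cite{Bou} and Rubio de Francia \cite[Theorem 3]{RdF2}; see also \cite[Theorem 3.1]{DKK}.
\item[(ii)] $Z=[Y,L^2(\Omega)]_\eta$ for some $\eta\in(0,1)$ and some UMD lattice $Y$ on $\Omega$ \cite[Corollary, p.~216]{RdF2}. This result is also used in \cite{DK,GG}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{mainUMD}]
It is enough to check (A) and (B), for then the proofs of Theorems~\ref{sph} and~\ref{main} apply to $Z$ as written. Property (A) is (i). For (B), choose $0<\theta<\min\{\eta,\frac1p,1-\frac1p\}$, so that $p_0\in(1,\infty)$. Put $X=[Y,L^2(\Omega)]_\alpha$ with $\alpha=(\eta-\theta)/(1-\theta)$. Interpolating the Hilbert transform shows that $X$ is a UMD lattice, so $(p_0,X)$ satisfies (A) by (i). Since $(1-\theta)\alpha+\theta=\eta$, the reiteration theorem \cite[Section 4.6]{BL} gives $[X,L^2(\Omega)]_\theta=Z$.
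\end{proof}

\subsection*{Concluding remarks}
The shape of the Kor\'anyi ball entered only through \eqref{shape}, and all we used about $h$ is that it is positive and bounded. The Carnot--Carath\'eodory distance from $0$ to $(z,t)$ is homogeneous, depends only on $\|z\|$ and $|t|$, increases with $|t|$, and equals $\|z\|$ when $t=0$; see the explicit formula in \cite{BGG}. Its balls therefore also have the form \eqref{shape}, and the same proof gives the last result of \cite{GG}.

\begin{theorem}
Theorems~\ref{main} and~\ref{mainUMD} hold with Carnot--Carath\'eodory balls in place of Kor\'anyi balls.
\end{theorem}

We have not tried to optimise $n_0$. In particular, for fixed $n$ we do not recover the whole range $\frac{n+1}n<p,q<n+1$ of the auxiliary spherical estimate \cite[Theorem 1.4]{GG}. The theorems for balls do not require it.

\end{document}
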